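# A short proof that small-slope overconvergent Hilbert modular forms are classical

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tian's classicality theorem for overconvergent Hilbert eigenforms, with the same slope bound and no restriction on residue degrees. We extend the form by zero and iterate the Hecke operators. This gives a bounded eigenfunction that is not even known to be continuous. Its local distance from analytic sections is contracted by the Hecke operators, so this distance vanishes. Algebraicity then reduces to a statement about the projective line.

## 1. Introduction

Let $F$ be a totally real field of degree $g\ge2$, let $p$ be a prime unramified in $F$, and let $N\ge4$ be prime to $p$. Put $C=\mathbf C_p$, with $v(p)=1$ and $|x|=p^{-v(x)}$. Let $\kappa$ be a finite field containing the residue fields of all primes $\mathfrak p\mid p$, and let $\Lambda$ be its ring of Witt vectors.

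The set $\mathbb B$ of embeddings $F\to\Lambda[1/p]$ is the disjoint union of the sets $\mathbb B_{\mathfrak p}$ of embeddings inducing $\mathfrak p$. For a weight $(k_\beta)\in\mathbf Z^{\mathbb B}$, put
$$d_{\mathfrak p}=[\mathcal O_F/\mathfrak p:\mathbf F_p],\qquad k_{\mathfrak p}=\min_{\beta\in\mathbb B_{\mathfrak p}}k_\beta .$$

**Theorem.** *Let $f$ be an overconvergent Hilbert modular form of level $\Gamma_{00}(N)$ and weight $(k_\beta)$, with coefficients in a finite extension $L$ of $\Lambda[1/p]$. Suppose that for every $\mathfrak p\mid p$,*
$$U_{\mathfrak p}f=a_{\mathfrak p}f\qquad\text{and}\qquad v(a_{\mathfrak p})<k_{\mathfrak p}-d_{\mathfrak p}.$$
*Then $f$ is a classical form of level $\Gamma_{00}(N)\cap\Gamma_0(p)$ with coefficients in $L$.*

The main theorem of Tian [T, Theorems 1.3 and 2.16] is the case where all $d_{\mathfrak p}\le2$.

### Previous results

The prototype over $\mathbf Q$ is due to Coleman [Co]. Kassaei [K1] reproved it by analytic continuation, building on Buzzard [Bu]. Sasaki [S] treated totally split $p$. The theorem as stated above is due to Pilloni–Stroh [PS]; see also [K2]. Bijakowski [Bi] extended it to ramified $p$ by the method of [BPS].

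There are also cohomological approaches [Jo, TX, BP]. In particular, Tian–Xiao [TX] reach the better bound $k_{\mathfrak p}-1$ for cusp forms of cohomological weight. Jiang [Ji] recently proved a different kind of classicality theorem, for completed cohomology under a de Rham hypothesis.

The simplest earlier proof that I know is that of [Bi, BPS]. It has five steps.

1. Estimate the effect of $U_{\mathfrak p}$ on Fargues' degree and on norms.
2. Continue $f$ to the region of large degree.
3. For each $n$, stratify the remaining region by numbers of "bad" subgroups, and decompose $U_{\mathfrak p}^n$ into good and bad parts on each stratum.
4. Form Kassaei series on the strata, enlarge the strata to strict neighbourhoods, and glue the series modulo powers of $p$.
5. Apply Kassaei's gluing lemma, which rests on a theorem of Bartenwerfer [Ba], followed by the rigid Koecher principle and GAGA.

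### What is new

The proof is new; the statement is not. We keep step 1, which comes from [K1, P, Bi, BPS] and is reproved in §3.

Steps 2–4 are replaced by one short argument, Proposition 4. By allowing discontinuous sections we can apply the whole operator $U_{\mathfrak p}$ everywhere, so no stratification or decomposition is needed. The argument is similar in spirit to the slope bounds for cohomology with support in [BP], but it uses no cohomology.

Step 5 is replaced in §5 by Noether normalization and the one-variable Mittag-Leffler decomposition. That section is related to Xie's theorem [X] that locally uniformly approximable functions on a normal analytic space are analytic, whose proof also uses Noether normalization. We use neither [Ba] nor [X].

Besides the moduli spaces themselves and basic algebraic and analytic geometry, we use three standard facts.

**(A) Degrees** [F, Lemme 4 and Corollaire 3]. Let $K/\mathbf Q_p$ be a complete field with a real valuation. For a finite flat commutative group scheme $\mathcal G$ over $\mathcal O_K$ of order $p^h$, put $\deg\mathcal G=v(\operatorname{Fitt}_0\omega_{\mathcal G})$. The degree is additive in short exact sequences, and it equals $h$ exactly when $\mathcal G$ is multiplicative. If $\mathcal G\to\mathcal G'$ is an isomorphism on generic fibres, then $\deg\mathcal G\le\deg\mathcal G'$, with equality only if the map is an isomorphism.

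**(B) Minimal compactification** [Ch; KL, §1.8]. The Hilbert modular scheme $X$ of level $\Gamma_{00}(N)$ is open in a projective $\Lambda$-scheme $X^*$, with complement finite over $\Lambda$.

**(C) Mittag-Leffler decomposition** [FvdP, §2.2]. Let $W$ be the complement in $\mathbf P^1_C$ of finitely many disjoint open discs with radii in $|C^\times|$, called its holes. Every analytic function $h$ on $W$ is a sum $\sum h_j$, where $h_j$ is analytic outside the $j$-th hole and $\sup|h_j|\le\sup|h|$.

## 2. Setting

Let $X=\coprod_{\mathfrak c}X_{\mathfrak c}$ classify $\mathfrak c$-polarized Hilbert–Blumenthal abelian schemes $A$ with $\Gamma_{00}(N)$-structure. Here $\mathfrak c$ runs over representatives, prime to $p$, of the narrow class group. The scheme $X$ is smooth over $\Lambda$ of relative dimension $g$.

Let $Y$ classify in addition a $\Gamma_0(p)$-structure $H=\prod H[\mathfrak p]\subset A[p]$. The map $Y\to X$ is proper, and finite étale on generic fibres. Write $\omega_A=\bigoplus\omega_{A,\beta}$ and $\mathcal L=\bigotimes\omega_{A,\beta}^{k_\beta}$. The classical forms are the elements of $H^0(Y_L,\mathcal L)$.

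We use Berkovich spaces over $C$. Let $\mathcal Y\subset Y_C^{\rm an}$ be the locus of good reduction, that is, the generic fibre of the $p$-adic completion of $Y$. It is compact Hausdorff, and the integral model gives $\mathcal L$ a continuous metric on it. Each point gives a pair $(A,H)$ over a valuation ring $\mathcal O_K$ as in (A). We identify subgroups of $A_K[p]$ with their schematic closures.

Let $\mathcal Y^{\rm ord}$ be the locus where $H$ is multiplicative. It maps isomorphically onto the tube of the ordinary locus of $X_{\overline{\mathbf F}_p}$. An overconvergent form is a germ along $\mathcal Y^{\rm ord}$ of a section of $\mathcal L$, defined over $L$ [T, 2.12–2.13].

Let $\mathcal Z_{\mathfrak p}$ classify triples $(A,H,D)$, where $(A,H)\in\mathcal Y$ and $D\subset A[\mathfrak p]$ is generically an $\mathcal O_F$-stable complement of $H[\mathfrak p]$. Let $q:A\to A/D$ be the quotient map, and define
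$$\pi_1(A,H,D)=(A,H),\qquad \pi_2(A,H,D)=(A/D,\,q(H)).$$
The map $\pi_1$ is finite étale, so $\mathcal Z_{\mathfrak p}$ is compact. By definition,
$$U_{\mathfrak p}=p^{-d_{\mathfrak p}}\operatorname{Tr}_{\pi_1}\circ\, q^*\circ\pi_2^* .$$
Put $T_{\mathfrak p}=a_{\mathfrak p}^{-1}U_{\mathfrak p}$. Write $x\xrightarrow{\mathfrak p}y$ if $x=\pi_1(z)$ and $y=\pi_2(z)$ for some $z\in\mathcal Z_{\mathfrak p}$. Call a subset of $\mathcal Y$ *stable* if no arrow, for any $\mathfrak p$, leaves it.

**Reduction.** *It suffices to find $G\in H^0(Y_C,\mathcal L)$ with $G=f$ on $\mathcal Y^{\rm ord}$.*

Indeed, $Y_C$ is smooth. By the identity theorem, $G=f$ on every connected component of the domain of $f$ that meets $\mathcal Y^{\rm ord}$. So $G$ and $f$ have the same germ. Write $G=\sum c_iG_i$ with $G_i\in H^0(Y_L,\mathcal L)$, where $c_1=1$ and the $c_i\in C$ are linearly independent over $L$. Since $f$ is defined over $L$, we get $f=G_1$.

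In particular, we may assume that $f$ is not identically zero on $\mathcal Y^{\rm ord}$.

## 3. The contraction estimate

Since $p$ is unramified, $\omega_{A[\mathfrak p]}\simeq(\mathcal O_K/p)^{d_{\mathfrak p}}$. Define
$$\delta_{\mathfrak p}(A,H)=\deg\bigl(A[\mathfrak p]/H[\mathfrak p]\bigr)=d_{\mathfrak p}-\deg H[\mathfrak p]\ \ge0 .$$
This function is continuous on $\mathcal Y$, because $\deg H[\mathfrak p]$ is the valuation of the determinant of $\omega_{A/H[\mathfrak p]}\to\omega_A$. By (A), $\mathcal Y^{\rm ord}$ is the common zero set of the $\delta_{\mathfrak p}$.

**Lemma 1.** *Let $z\in\mathcal Z_{\mathfrak p}$, $x=\pi_1(z)$ and $y=\pi_2(z)$.*

1. *$\delta_{\mathfrak q}(y)=\delta_{\mathfrak q}(x)$ for $\mathfrak q\ne\mathfrak p$.*
2. *$\delta_{\mathfrak p}(y)\le\delta_{\mathfrak p}(x)$, and equality implies $\delta_{\mathfrak p}(x)\in\mathbf Z$.*
3. *At $z$, the map $q^*:\pi_2^*\mathcal L\to\pi_1^*\mathcal L$ has norm at most $p^{-k_{\mathfrak p}\delta_{\mathfrak p}(y)}$.*

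*Proof.* (1) The isogeny $q$ induces an isomorphism on $\mathfrak q$-divisible groups.

(2) The $\mathfrak p$-part of the level structure at $y$ is $A[\mathfrak p]/D$, so $\delta_{\mathfrak p}(y)=\deg D$. Applying (A) to $H[\mathfrak p]\times D\to A[\mathfrak p]$ gives $\deg D\le\delta_{\mathfrak p}(x)$. If equality holds, this map is an isomorphism. Then $\omega_D$ is a direct summand of a free module over the local ring $\mathcal O_K/p$. So it is free, and $\deg D\in\mathbf Z$.

(3) Consider the exact sequence $0\to\omega_{A/D}\to\omega_A\to\omega_D\to0$. It shows that $q^*$ has norm $p^{-e_\beta}$ on the $\beta$-component, where $e_\beta\ge0$, $e_\beta=0$ for $\beta\notin\mathbb B_{\mathfrak p}$, and $\sum e_\beta=\deg D$. Hence $\sum k_\beta e_\beta\ge k_{\mathfrak p}\deg D$. ∎

By Lemma 1, $\mathcal Y^{\rm ord}$ is stable and $U_{\mathfrak p}$ has norm at most $p^{d_{\mathfrak p}}$ there. As $f\neq0$ on $\mathcal Y^{\rm ord}$, we get $v(a_{\mathfrak p})\ge-d_{\mathfrak p}$, and therefore $k_{\mathfrak p}>0$.

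Fix $\eta\in(0,\tfrac12)$ so small that the following two conditions hold.

* The form $f$ is defined, and fixed by every $T_{\mathfrak p}$, on the compact set where all $\delta_{\mathfrak p}\le\eta$.
* For every $\mathfrak p$, we have $\theta_{\mathfrak p}:=p^{\,d_{\mathfrak p}+v(a_{\mathfrak p})-k_{\mathfrak p}(1-\eta)}<1$.

The first is possible by overconvergence and compactness, and the second by the slope hypothesis.

For a function $u\ge0$ on a stable set, define
$$(M_{\mathfrak p}u)(x)=\max_{x\xrightarrow{\mathfrak p}y}w_{\mathfrak p}(y)\,u(y),\qquad w_{\mathfrak p}(y)=p^{\,d_{\mathfrak p}+v(a_{\mathfrak p})-k_{\mathfrak p}\delta_{\mathfrak p}(y)} .$$
The operator $M_{\mathfrak p}$ preserves inequalities.

**Lemma 2.** *There is a constant $R$ with the following property. If $u\ge0$ is a bounded function on a stable set and vanishes wherever $\delta_{\mathfrak p}<\eta$, then for all $n\ge1$,*
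$$\sup M_{\mathfrak p}^nu\le R\,\theta_{\mathfrak p}^n\,\sup u .$$

*Proof.* Drop $\mathfrak p$ from the notation. Consider the compact subset of $\mathcal Z$ where $\eta\le\delta\circ\pi_1\le1-\eta$. On it the continuous function $\delta\circ\pi_1-\delta\circ\pi_2$ is positive by Lemma 1(2), so it is at least some $c>0$.

We must bound $w(x_1)\cdots w(x_n)$ for chains $x_0\to x_1\to\dots\to x_n$ with $\delta(x_n)\ge\eta$. Along such a chain $\delta$ is nonincreasing and stays at least $\eta$. Once it is at most $1-\eta$, it drops by at least $c$ at every step. So at most $1+1/c$ indices $i$ have $\delta(x_i)\le1-\eta$. For these indices $w(x_i)\le p^{k}\theta$, and for the others $w(x_i)\le\theta$. Take $R=p^{k(1+1/c)}$. ∎

## 4. Extending the form

Let $Z$ be a Hausdorff strictly $C$-analytic space with a continuously metrized line bundle. A *pointwise section* $\varphi$ assigns to each $x\in Z(C)$ a vector $\varphi(x)$ in the fibre at $x$. We require only that $\varphi$ be bounded locally on $Z$.

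The *defect* of $\varphi$ at a Berkovich point $z\in Z$ is
$$\operatorname{def}_z(\varphi)=\inf_{W,\,s}\ \sup_{x\in W(C)}|\varphi(x)-s(x)| ,$$
where $W$ runs over the open neighbourhoods of $z$ and $s$ over the analytic sections on $W$. Taking $s=0$ shows that $\operatorname{def}_z(\varphi)\le\sup|\varphi|$. We say that $\varphi$ has *defect zero* if its defect vanishes at every Berkovich point.

Let $\pi:Z'\to Z$ be finite and flat, and let $\varphi$ be a pointwise section of the pulled-back bundle. Put
$$(\operatorname{Tr}_\pi\varphi)(x)=\sum_{\pi(y)=x}m_y\,\varphi(y),$$
where $m_y$ is the multiplicity of $y$ in the fibre. For analytic $\varphi$ this is the usual trace.

**Lemma 3.** *For a morphism $\pi:Z'\to Z$ and an analytic homomorphism $h$ of metrized line bundles,*
$$\operatorname{def}_{z'}(\pi^*\varphi)\le\operatorname{def}_{\pi(z')}(\varphi),\qquad \operatorname{def}_z(h\varphi)\le|h(z)|\operatorname{def}_z(\varphi).$$
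*If $\pi$ is finite and flat, then*
$$\operatorname{def}_z(\operatorname{Tr}_\pi\varphi)\le\max_{\pi(z')=z}\operatorname{def}_{z'}(\varphi).$$

*Proof.* The first two inequalities follow from the definition and the continuity of $|h|$.

For the third, let $\varepsilon$ exceed the right side. The finitely many points over $z$ have disjoint open neighbourhoods $W_i$, on each of which $\varphi$ is within $\varepsilon$ of an analytic section. Since $\pi$ is closed, $z$ has an open neighbourhood $W$ with $\pi^{-1}(W)\subset\coprod W_i$. So $\varphi$ is within $\varepsilon$ of a single analytic section $s$ on $\pi^{-1}(W)$. By the ultrametric inequality, $\operatorname{Tr}_\pi\varphi$ is within $\varepsilon$ of $\operatorname{Tr}_\pi s$ on $W$. ∎

The formula for $T_{\mathfrak p}$ makes sense for pointwise sections of $\mathcal L$ on any stable open subset of $\mathcal Y$. By Lemmas 1(3) and 3, *the size and the defect obey the same inequality*:
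$$|T_{\mathfrak p}\varphi|\le M_{\mathfrak p}|\varphi|,\qquad \operatorname{def}(T_{\mathfrak p}\varphi)\le M_{\mathfrak p}\operatorname{def}(\varphi).\tag{$*$}$$

For a set $I$ of primes above $p$, let
$$V_I=\{x\in\mathcal Y:\ \delta_{\mathfrak q}(x)<\eta\ \text{ for all }\mathfrak q\notin I\}.$$
These sets are open and stable. The form $f$ is bounded on $V_\emptyset$, and $V_I=\mathcal Y$ when $I$ contains every prime above $p$.

**A remark on polarizations.** The map $\pi_2$ involves choosing a totally positive element that identifies the polarization module of $A/D$ with its representative. For arbitrary choices, the $T_{\mathfrak p}$ commute only up to units. We deal with this as follows.

Let $\Delta=\prod_{\mathfrak c}\mathcal O_F^{\times,+}$ act by rescaling the polarization on each $Y_{\mathfrak c}$. This action preserves the metric and the $\delta_{\mathfrak p}$. Let $\Gamma\subset\Delta$ be the stabilizer of $f|_{V_\emptyset}$.

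We have $T_{\mathfrak p}\gamma=\gamma^{\mathfrak p}T_{\mathfrak p}$, where $\gamma\mapsto\gamma^{\mathfrak p}$ permutes the factors of $\Delta$. Since $T_{\mathfrak p}f=f$, this automorphism of finite order maps $\Gamma$ into, hence onto, itself. So $T_{\mathfrak p}$ preserves $\Gamma$-invariance.

For $\mathfrak p\neq\mathfrak q$, the operators $T_{\mathfrak p}T_{\mathfrak q}$ and $T_{\mathfrak q}T_{\mathfrak p}$ are sums over the same isogenies. So $T_{\mathfrak p}T_{\mathfrak q}=\gamma T_{\mathfrak q}T_{\mathfrak p}$ for some $\gamma\in\Delta$, and applying this to $f$ gives $\gamma\in\Gamma$. Thus the $T_{\mathfrak p}$ commute on $\Gamma$-invariant pointwise sections.

**Proposition 4.** *For every $I$, the section $f|_{V_\emptyset}$ extends to a bounded $\Gamma$-invariant pointwise section on $V_I$ that is fixed by all $T_{\mathfrak q}$ and has defect zero.*

*Proof.* We use induction on $I$, starting from $I=\emptyset$. Let $\varphi$ be such a section on $V_I$, and let $\mathfrak p\notin I$. Put $\Omega=V_{I\cup\{\mathfrak p\}}$, so that $V_I=\Omega\cap\{\delta_{\mathfrak p}<\eta\}$.

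Let $\mathcal N$ be the space of bounded pointwise sections on $\Omega$ that vanish on $V_I$. By $(*)$ and Lemma 2, applied on the stable set $\Omega(C)$, we have $T_{\mathfrak p}^n\psi\to0$ uniformly for every $\psi\in\mathcal N$.

Let $\varphi_0$ be the extension of $\varphi$ by zero to $\Omega$. Since $V_I$ is stable, $T_{\mathfrak p}\varphi_0-\varphi_0\in\mathcal N$. Therefore the limit
$$\Phi=\lim_{n\to\infty}T_{\mathfrak p}^n\varphi_0$$
exists uniformly. It extends $\varphi$, and it is bounded, $\Gamma$-invariant and fixed by $T_{\mathfrak p}$. For any $\mathfrak q$, the section $T_{\mathfrak q}\Phi-\Phi$ lies in $\mathcal N$ and is fixed by $T_{\mathfrak p}$, so it is zero.

Finally, the function $u=\operatorname{def}(\Phi)$ is bounded on $\Omega$ and vanishes on the open set $V_I$. Since $\Phi=T_{\mathfrak p}\Phi$, inequality $(*)$ gives $u\le M_{\mathfrak p}u$. Hence $u\le M_{\mathfrak p}^nu$ for all $n$, and $u=0$ by Lemma 2. ∎

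## 5. Sections of defect zero are algebraic

Hecke operators play no further role.

**Lemma 5.** *For $m\ge0$, a pointwise section $\psi$ of $\mathcal O(m)$ on $\mathbf P^{1,\rm an}_C$ of defect zero is algebraic.*

*Proof.* We first show that a function $\varphi$ of defect zero on the closed unit disc $\mathbf D$ is analytic. Call a subset of $\mathbf D$ *standard* if it has the form described in (C). Every point of $\mathbf D$ has a basis of standard neighbourhoods.

If two standard sets $W_1,W_2$ meet, then any two of their holes are nested or disjoint. So $W_1\cup W_2$ and $W_1\cap W_2$ are standard, and each hole of $W_1\cap W_2$ is a hole of $W_1$ or of $W_2$.

Fix $\varepsilon>0$, and suppose that $\varphi$ is within $\varepsilon$ of an analytic function $s_i$ on $W_i$ for $i=1,2$. Then $|s_1-s_2|\le\varepsilon$ on $W_1\cap W_2$. By (C), we can write $s_1-s_2=h_1-h_2$, with $h_i$ analytic on $W_i$ and $|h_i|\le\varepsilon$. The functions $s_i-h_i$ glue to an analytic function within $\varepsilon$ of $\varphi$ on $W_1\cup W_2$.

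By compactness, $\mathbf D$ is covered by finitely many standard sets on each of which $\varphi$ is within $\varepsilon$ of an analytic function. By connectedness, we can order them so that each meets the union of its predecessors. By induction, $\varphi$ is within $\varepsilon$ of an element of $C\langle z\rangle$. As $\varepsilon$ is arbitrary and $C\langle z\rangle$ is complete, $\varphi\in C\langle z\rangle$.

Now apply this to $\psi$ on the two discs $|z|\le1$ and $|z|\ge1$. In the usual trivialization, $\psi$ equals $\sum_{i\ge0}b_iz^i$ on the first and $\sum_{i\le m}b_i'z^i$ on the second. The two series agree on $|z|=1$, so they are the same polynomial of degree at most $m$. ∎

**Lemma 6.** *Let $S\subset\mathbf P^g(\overline{\mathbf F}_p)$ be finite, and let $\mathcal P\subset\mathbf P^{g,\rm an}_C$ be the set of points whose reduction is not in $S$. A pointwise section $\psi$ of $\mathcal O(m)$ on $\mathcal P$ of defect zero agrees, outside a hyperplane, with a rational section.*

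*Proof.* By Lemmas 3 and 5, $\psi$ is algebraic on every line whose reduction misses $S$.

Choose coordinates over $\mathcal O_C$ such that $S\subset\mathbf A^g$, and trivialize $\mathcal O(m)$ on $\mathbf A^g$. Let $E\subset\mathcal O_C$ be the set of elements whose reduction is not a coordinate of a point of $S$. Since $g\ge2$, any line through a point of $E^g$ parallel to a coordinate axis has reduction missing $S$. So on $E^g$, the function $\psi$ is a polynomial of degree at most $m$ in each variable separately. By Lagrange interpolation at $m+1$ fixed elements of $E$, one variable at a time, $\psi$ agrees on $E^g$ with a polynomial $\psi'$.

Let $x\in\mathcal P(C)\cap\mathbf A^g(C)$. Choose $y\in E^g$ whose reduction differs from $\bar x$ and lies on none of the finitely many lines joining $\bar x$ to $S$. The line through $x$ and $y$ has reduction missing $S$, and it contains infinitely many points of $E^g$. Hence $\psi=\psi'$ on its affine part, and in particular at $x$. ∎

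**Proposition 7.** *Let $\Phi$ be a bounded pointwise section of $\mathcal L$ on $\mathcal Y$ of defect zero. Then there is $G\in H^0(Y_C,\mathcal L)$ that equals $\Phi$ outside the preimage of a finite subset of $X(\overline{\mathbf F}_p)$.*

*Proof.* **A finite map to projective space.** Embed the scheme $X^*$ of (B) in a projective space. Its special fibre has dimension $g$, so there are $g+1$ linear forms over $\overline{\mathbf F}_p$ with no common zero on it. Lift them to $\mathcal O_C$. By properness the lifts have no common zero on $X^*_{\mathcal O_C}$, so they define a finite map $X^*_{\mathcal O_C}\to\mathbf P^g_{\mathcal O_C}$.

The image of the boundary $X^*\setminus X$ has a finite special fibre $S$ and a finite generic fibre $S'$, and $S'$ reduces into $S$. Define $\mathcal P$ from $S$ as in Lemma 6, and put $P=\mathbf P^g_C\setminus S'$. Then $\mathcal P\subset P^{\rm an}$.

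The composite $\rho:Y_C\to X_C\to\mathbf P^g_C$ is quasi-finite, and it is finite over $P$. It is flat, since its source and target are smooth of dimension $g$. Points of $\rho^{-1}(\mathcal P)$ do not reduce to the boundary, so $\rho^{-1}(\mathcal P)\subset\mathcal Y$. Its complement in $\mathcal Y$ is the preimage of a finite subset of $X(\overline{\mathbf F}_p)$.

**Construction of $G$.** For large $m$, the vector bundle $\rho_*(\mathcal L^{-1})\otimes\mathcal O(m)$ on $P$ is globally generated. Choose sections $s_1,\dots,s_r$ that form a basis at the generic point, and view them as homomorphisms $\mathcal L\to\rho^*\mathcal O(m)$.

By Lemma 3, each $\operatorname{Tr}_\rho(s_i\Phi)$ is a pointwise section of $\mathcal O(m)$ on $\mathcal P$ of defect zero. By Lemma 6, it agrees outside a hyperplane with a rational section $\psi_i$.

Choose a dense Zariski open subset $P'\subset P$ that avoids these hyperplanes, over which $\rho$ is étale, the $s_i$ form a basis, and the $\psi_i$ are regular. The trace pairing is perfect over $P'$. So there is a unique algebraic section $G$ of $\mathcal L$ on $\rho^{-1}(P')$ with $\operatorname{Tr}_\rho(s_iG)=\psi_i$ for all $i$. Perfectness on each fibre then gives
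$$G=\Phi\quad\text{at all $C$-points of }\rho^{-1}(\mathcal P)\cap\rho^{-1}(P').$$
In the $p$-adic topology, these points are dense in the open subset $\rho^{-1}(\mathcal P)(C)$ of $Y(C)$.

**The section $G$ has no poles.** Suppose that $G$ has a pole along a prime divisor $Q\subset Y_C$. The closure of $\rho(Q)$ is a hypersurface. Since $\rho$ is finite over $P$, the set $\rho(Q)$ contains every point of this hypersurface that lies in $P$.

As $g\ge2$, the set $\mathcal P$ contains a line, and every line meets every hypersurface. So $Q$ has a $C$-point in $\rho^{-1}(\mathcal P)$. Near that point $G$ is unbounded, which contradicts the boundedness of $\Phi$.

Since $Y_C$ is smooth, it follows that $G\in H^0(Y_C,\mathcal L)$. Finally, defect zero implies that $\Phi$ is continuous on $\mathcal Y(C)$. By density, $G=\Phi$ on all of $\rho^{-1}(\mathcal P)(C)$. ∎

## 6. Proof of the theorem

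By Proposition 4, $f$ extends to a bounded pointwise section $\Phi$ on $\mathcal Y$ of defect zero. Let $G$ be the algebraic section given by Proposition 7.

Each connected component of $\mathcal Y^{\rm ord}$ is isomorphic to the tube of a component of the ordinary locus of $X_{\overline{\mathbf F}_p}$. So it contains infinitely many residue polydiscs, and $G=f$ on all but finitely many of them. By the identity theorem, $G=f$ on $\mathcal Y^{\rm ord}$. By the reduction in §2, $f$ is classical. ∎
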